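\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{note}{Note}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Stable integer polynomials, derived sets of Pisot numbers and the number $1+\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The successive derived sets $S^{(k)}$ of the set of Pisot numbers are characterised, for every $k$, by means of integer polynomials in several variables that have no zeros in a polydisc. As an application, the least element of $S^{(3)}$ is shown to be $1+\sqrt2$. The least elements for $k=0,1,2$ were found by Siegel, by Dufresnoy and Pisot, and by Grandet-Hugot.

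\medskip\noindent
\textbf{Key words}: Pisot number, derived set, Mahler measure, stable polynomial.
\end{abstract}

\section{Introduction}

R.~Salem \cite{Salem} proved in 1944 that the set $S$ of Pisot numbers is closed. Hence each of its derived sets $S=S^{(0)}\supset S^{(1)}\supset S^{(2)}\supset\cdots$, none of which is empty, has a least element. C.L.~Siegel \cite{Siegel} showed that $\min S$ is the real root of $z^3-z-1$, J.~Dufresnoy and Ch.~Pisot \cite{DP} that $\min S^{(1)}=(1+\sqrt5)/2$, and M.~Grandet-Hugot \cite{GH}, in 1965, that $\min S^{(2)}=2$. The last two results rest on descriptions of $S^{(1)}$ and $S^{(2)}$ by inequalities between integer polynomials on the unit circle (see \cite{Book}). For general $k$ there are lower bounds, such as D.W.~Boyd's $\sqrt k$ \cite{BoydDerived}, and upper bounds given by examples of M.-J.~Bertin \cite{Bertin}, which J.~McKee and C.~Smyth \cite{MS} later obtained from graphs. For $k=3$ these works give $2\le\min S^{(3)}\le1+\sqrt2$, and to our knowledge no exact value beyond $k=2$ has been determined.

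We give a criterion for membership in $S^{(k)}$ valid for every $k$ (Theorem~\ref{criterion}), and use it to prove that $\min S^{(3)}=1+\sqrt2$ (Theorem~\ref{main}).

\section{Preliminaries}

\textbf{2.1} Let $\D$ be the open unit disc and $\T$ its boundary. A \emph{Pisot number} is a real algebraic integer $\theta>1$ whose other conjugates lie in $\D$. If $P$ is its minimal polynomial, put $Q_\theta(z)=z^{\deg P}P(1/z)$. An integer polynomial equals $Q_\theta$ exactly when its constant term is $1$ and its only zero in $\overline\D$ is a simple zero at $1/\theta$. The polynomials $P$ and $Q_\theta$ are coprime unless $\theta+1/\theta\in\Z$, and a bounded interval contains only finitely many such exceptions.

\begin{theorem}[M.~Amara, \cite{Amara}]\label{amara}
If $\theta\in S^{(1)}$ and $\theta<2$, then $Q_\theta$ is one of
\[
1-2z+z^n-z^{n+1},\qquad 1-z-\dots-z^{n+1}\quad(n\ge1),\qquad 1-z-2z^2+z^4 .
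\]
The least of these numbers is $\varphi=(1+\sqrt5)/2$.
\end{theorem}

\begin{theorem}[M.~Grandet-Hugot, \cite{GH}]\label{gh}
The least element of $S^{(2)}$ is $2$.
\end{theorem}

\noindent\textbf{2.2} The \emph{Mahler measure} $M(F)$ of a function on a unit torus is the geometric mean of $|F|$. Unless stated otherwise, polynomials in several variables are Laurent polynomials with integer coefficients. A non-zero one has $M(F)\ge1$, and we call it \emph{cyclotomic} if $M(F)=1$. By \cite{BoydKronecker}, this means that $F$ is a unit times a product of ordinary cyclotomic polynomials evaluated at monomials. Thus $F$ has a cyclotomic factor other than a unit exactly when it vanishes on a torsion coset of codimension one. This property does not change if the lattice of exponents is enlarged.

We write $\widetilde F$ for $F$ with all variables inverted, and call $F$ \emph{reciprocal} if $\widetilde F/F$ is a unit. A homomorphism $\pi\colon\Z^n\to\Z$, applied to the exponents, turns a polynomial $F$ in $n$ variables into a polynomial $F^\pi$ in one variable. A sequence $(\pi_j)$ is \emph{generic} if each non-zero vector lies in only finitely many of the kernels.

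\begin{theorem}[W.~Lawton, \cite{Lawton}]\label{lawton}
If $F\ne0$ and $(\pi_j)$ is generic, then $M(F^{\pi_j})\to M(F)$.
\end{theorem}

\begin{theorem}[E.~Bombieri, D.~Masser, U.~Zannier, \cite{BMZ}]\label{bmz}
If $F$ and $G$ are coprime and $(\pi_j)$ is generic, then for large $j$ all common zeros of $F^{\pi_j}$ and $G^{\pi_j}$ in $\mathbb C^*$ are roots of unity.
\end{theorem}

\begin{theorem}[J.D.~Vaaler, \cite{Vaaler}]\label{vaaler}
Let $L_1,\dots,L_N$ be real linear forms on $\R^n$ such that $\sum L_i^2$ is positive definite with determinant less than $1$. Then there is a non-zero integer vector at which all $|L_i|<1$.
\end{theorem}

\noindent\textbf{2.3} Let $\Gamma$ be a lattice, and let $F=\sum_{\gamma\in\Gamma}A_\gamma(z)w^\gamma$ with $A_\gamma\in\Z[z^{\pm1}]$. The \emph{support} of $F$ is the set of $\gamma$ with $A_\gamma\ne0$. Suppose that it contains $0$ and that the convex cone $K(F)$ which it generates is pointed. We call $A_0$ the \emph{base} of $F$, and put $\dim F=\dim K(F)$.

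\begin{definition}
The polynomial $F$ is stable if $M(F)=M(A_0)$.
\end{definition}

For a pointed rational cone $K$, let $\Omega_K$ be the set of $w\in\operatorname{Hom}(\Gamma,\mathbb C^*)$ such that $|w^\gamma|<1$ for all non-zero $\gamma\in K\cap\Gamma$.

\begin{lemma}\label{zerofree}
Let $K\supset K(F)$. Then $M(F)\ge M(A_0)$, and $F$ is stable if and only if $F(z,\cdot)$ has no zero in $\Omega_K$ whenever $z\in\T$ and $A_0(z)\ne0$. If $F$ is stable, $z\in\T$ and $A_0(z)=0$, then $F(z,\cdot)\equiv0$. The same holds with a tuple of variables in place of $z$.
\end{lemma}

\begin{proof}
Let $\ell\colon\Gamma\to\Z$ be positive on $K\setminus\{0\}$. For $(z,u)$ on the unit torus, $t\mapsto F(z,ut^\ell)$ is an ordinary polynomial with constant term $A_0(z)$. Jensen's formula gives $M(F)\ge M(A_0)$, with equality exactly when almost all of these polynomials have no zero in $\D$. By Hurwitz's theorem, each of them then either has no zero in $\D$ or vanishes identically.

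It remains to note that a point of $\Omega_K$ has the form $ue^{-\ell}$, with $\ell$ real and positive on $K\setminus\{0\}$. If $F(z,\cdot)$ vanishes there and $A_0(z)\ne0$, then Hurwitz's theorem, applied to $s\mapsto F(z,ue^{-s\ell})$ near $s=1$, gives a zero with $\re s>0$ for a rational $\ell$ as well.
\end{proof}

Let $F$ be stable. By Lemma~\ref{zerofree}, its factors are stable after multiplication by suitable monomials, and their bases multiply to $A_0$. For a face $\Phi$ of $K(F)$, the \emph{face polynomial} $F_\Phi$ is the sum of the terms with $\gamma\in\Phi$. It is stable, since $M(A_0)\le M(F_\Phi)\le M(F)$. We may therefore apply the lemma with the variables of $F_\Phi$ in place of $z$. In particular, if a primitive vector $\alpha$ spans a face, then a substitution $w^\alpha=\pm z^n$ gives a stable polynomial over $\Gamma/\Z\alpha$, provided that the new base is not zero.

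Call an irreducible polynomial $H$ \emph{toral} if it divides every integer polynomial that vanishes at the zeros of $H$ on the unit torus. This is the case if $H$ is cyclotomic, or if $H\in\Z[z]$ has a zero on $\T$. By taking resultants, it is also the case if $H$ has a root on $\T$ in one variable for almost all values of the other variables on the torus. This covers $H=H_0+xH_1$ with $|H_0|=|H_1|$ on the torus, and also reciprocal stable $H$ of positive dimension.

\begin{lemma}\label{toral}
If $F$ is stable and irreducible and $\Phi$ is a proper face, then $F_\Phi$ has no toral factor.
\end{lemma}

\begin{proof}
By Lemma~\ref{zerofree}, $F$ vanishes identically above each zero of $F_\Phi$ on the torus. A toral factor of $F_\Phi$ would thus divide $F$, which has larger dimension.
\end{proof}

\begin{definition}
A Pisot family for $\theta\in S$ is an irreducible stable polynomial with base $Q_\theta$.
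\end{definition}

Three observations will be used repeatedly.
\begin{enumerate}
\item[(i)] Face polynomials of a Pisot family are Pisot families. Indeed, all but one of their irreducible factors would be cyclotomic, and Lemma~\ref{toral} excludes these.
\item[(ii)] If $F$ is a non-reciprocal Pisot family for $\theta$ and $w_0$ is a new variable, then $F+w_0\widetilde F$ is a Pisot family for $\theta$ of dimension $\dim F+1$.
\item[(iii)] Let $F$ be stable. Suppose that its base has lowest coefficient $\pm1$ and at most one zero in $\D\setminus\{0\}$, this zero being $1/\theta'>0$ if it exists. Then $F$ is the product of a cyclotomic polynomial and a polynomial $G$, its \emph{core}, which is $1$ if there is no such zero and is irreducible otherwise. If $\dim G\ge1$, then the base of $G$ has no zero on $\T$ by Lemma~\ref{toral}. Hence $\theta'\in S$, and $G$ may be taken to be a Pisot family for $\theta'$.
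\end{enumerate}

\begin{example}
The following is a version of Bertin's construction \cite{Bertin}. Let $Q=1-2z-z^2=Q_{1+\sqrt2}$ and
\begin{equation}\label{bertin}
F=\Bigl(Q-z\sum_{i=1}^4\frac{w_i}{1-w_i}\Bigr)\prod_{i=1}^4(1-w_i).
\end{equation}
The first factor divided by $z$ equals $z^{-1}-z-\frac12\sum\frac{1+w_i}{1-w_i}$, which has negative real part for $z\in\T$ and $w_i\in\D$. So $F$ is stable. The coefficient $-(Q+z)$ of $w_i$ is not divisible by $Q$, so the core of $F$ involves every $w_i$ and therefore equals $F$. Thus $F$ is a Pisot family of dimension $4$ for $1+\sqrt2$.
\end{example}

\section{Pisot families and derived sets}

\subsection{Two-level families}

\begin{definition}
A Pisot family $F$ is two-level if for each facet of $K(F)$ there is a linear form that vanishes on this facet and equals $1$ at all remaining points of the support.
\end{definition}

\begin{proposition}\label{twolevel}
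If $\theta$ has a Pisot family of dimension $d\ge2$, then it has a two-level one of dimension $d$.
\end{proposition}

\begin{proof}
Take such a family $F$ with the fewest points in its support. Given a facet, choose coordinates in which $F=F_0+tF_1+\dots+t^nF_n$, where $F_0$ is the face polynomial and $F_n\neq0$. By Lemma~\ref{zerofree}, $|F_n|\le|F_0|$ on the torus. Hence $F^*=F_0+t^nF_n$ is stable, with the same base and dimension as $F$. By minimality, it suffices to prove that $F^*$ is irreducible.

Otherwise, as $F_0$ is irreducible, $F^*$ has a cyclotomic factor involving $t$. Then a power of $F_n/F_0$ is a monomial, so $F_n/F_0$ is a unit. Consequently the roots of $F$ in $t$ lie on $\T$ for almost all values of the other variables on the torus. So $F$ is toral, hence divides $\widetilde F$, hence is reciprocal. Now $F_n/\widetilde F_0$ is a unit too, so $F_0$ is reciprocal. Since $\dim F_0\ge1$, this contradicts Lemma~\ref{toral}.
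\end{proof}

For a two-level family we let $\Gamma$ be generated by the support, so that the facet forms are integral. The two-level condition passes to faces and to quotients by faces. Each one-dimensional face contains exactly one non-zero point $\alpha$ of the support. This point is primitive, and we call it an \emph{edge}. Its face polynomial is $Q_\theta+w^\alpha A_\alpha$, where $|A_\alpha|\le|Q_\theta|$ on $\T$, and $A_\alpha(1/\theta)\ne0$ by (i).

Two edges $\alpha,\beta$ are \emph{neighbours} if they span a face. The support on this face lies in $\{0,\alpha,\beta,\alpha+\beta\}$. An edge and its neighbours span $\Gamma\otimes\R$.

Suppose that a substitution $w^\alpha=\pm z^n$ gives a polynomial as in (iii), with base $B$, and that a neighbour $\beta$ is not in the span of the support of its core. Then the core contributes only its base to the face polynomial in the direction $\beta$, and this face polynomial has the form
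\begin{equation}\label{killed}
B(z)\,(1+ew^\beta),\qquad e=0\ \text{ or }\ e=\pm z^j .
\end{equation}

\begin{proposition}\label{sufficient}
If $\theta$ has a Pisot family of dimension $k+1$, then $\theta\in S^{(k)}$.
\end{proposition}

\begin{proof}
We use induction, the case $k=0$ being trivial. For $k\ge1$ take a two-level family and an edge $\alpha$, and substitute $w^\alpha=z^n$ with $n$ large. By Rouch\'e's theorem the new base $Q_\theta+z^nA_\alpha$ has exactly one zero $1/\theta_n$ in $\D$. Moreover $\theta_n\to\theta$ and $\theta_n\ne\theta$.

For a neighbour $\beta$, the new coefficient $A_\beta+z^nA_{\alpha+\beta}$ does not vanish at $1/\theta_n$, because $A_\beta(1/\theta)\ne0$. So \eqref{killed} fails for every neighbour, and the core has dimension $k$. By (iii) and induction, $\theta_n\in S^{(k-1)}$.
\end{proof}

\subsection{Convergent sequences of Pisot numbers}

The \emph{length} of a polynomial is the sum of the absolute values of its coefficients.

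\begin{proposition}\label{short}
For each $X>1$ there is $L(X)$ such that, for every Pisot number $\theta\le X$, the polynomial $Q_\theta$ divides a non-zero integer polynomial of length at most $L(X)$.
\end{proposition}

\begin{proof}
We may assume that $P$ and $Q=Q_\theta$ are coprime. The function $P/Q$ has integer Taylor coefficients. It is the sum of $\lambda/(1-\theta z)$, with $\lambda\ne0$, and a function holomorphic on $\overline\D$, and it has modulus $1$ on $\T$. Its Fourier coefficients therefore satisfy
\[
\sum_{n\in\Z}\varepsilon_n^2=1,\qquad \varepsilon_n\equiv-\lambda\theta^n\pmod 1\quad(n\in\Z).
\]
Put $\eta=1/(2X+3)$. It suffices to find a non-zero $R=\sum R_jz^j\in\Z[z^{\pm1}]$ of bounded length such that every $(R*\varepsilon)_n=\sum_jR_j\varepsilon_{n-j}$ is within $2\eta$ of an integer. Indeed, the numbers $\lambda R(1/\theta)\theta^n$ are then at distance less than $1/(\theta+1)$ from $\Z$. They tend to $0$ as $n\to-\infty$, so by induction on $n$ they all have modulus less than $1/(\theta+1)$. Thus $R(1/\theta)=0$.

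List the integers as $p_1,p_2,\dots$, omitting some with $\varepsilon_p=0$ if necessary, so that $|\varepsilon_{p_i}|$ does not increase. Then $|\varepsilon_{p_i}|\le i^{-1/2}$. For given $t$, the sets $E_N=\{\sum_{i\le t}n_ip_i:0\le n_i\le N\}$ have at most $(N+1)^t$ elements. So for some $N$, bounded in terms of $t$, the sets $E=E_N$ and $E^+=E_{N+1}$ satisfy $|E^+|\le2|E|$. Let $\kappa(t)$ be the resulting bound for $|E|$.

Put $L=2/\eta^2$ and $\delta=\eta^6/4$, and choose an integer $T(t)>t$ with $L\kappa(t)\le\eta\sqrt{T(t)}$. Among the first $\lceil1/\delta\rceil$ terms of the sequence $1,T(1),T(T(1)),\dots$ there is a $t$ with $\sum_{t<i\le T(t)}\varepsilon_{p_i}^2\le\delta$. Fix this $t$, and let $\varepsilon'$ be the restriction of $\varepsilon$ to $\{p_i:t<i\le T(t)\}$.

Consider the following forms in the variables $R_j$ $(j\in E)$ and $m_n$ $(n\in E^+)$:
\[
\frac{R_j}{L}\quad(j\in E),\qquad \frac{(R*\varepsilon)_n-m_n}{\eta}\quad(n\in E^+),\qquad \frac{(R*\varepsilon')_n}{\eta}\quad(n\in\Z).
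\]
Only finitely many of them are non-zero. Shift the variables $m_n$ by $(R*\varepsilon)_n$, and bound the determinant of the remaining block by means of its trace. This shows that the sum of the squares of the forms has determinant at most
\[
\eta^{-2|E^+|}\,(L^{-2}+\delta\eta^{-2})^{|E|}\le2^{-|E|}.
\]
Theorem~\ref{vaaler} gives a non-zero integer solution. In it $R\neq0$, since otherwise all $m_n=0$ as well. The length of $R$ is at most $L\kappa(t)$, which is bounded in terms of $X$.

For $n\in E^+$, the number $(R*\varepsilon)_n$ is within $\eta$ of $m_n$. For $n\notin E^+$ it involves no $\varepsilon_{p_i}$ with $i\le t$, so its modulus is at most $\eta+L\kappa(t)/\sqrt{T(t)}\le2\eta$.
\end{proof}

For a Pisot family $F$, let $\mathcal L(F)$ be the set of Mahler measures of the non-zero polynomials obtained from $F$ by substituting powers of $z$ for the variables $w$.

\begin{proposition}\label{sequence}
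Let $\theta_j\to\theta$ be distinct Pisot numbers. Then there is a non-reciprocal Pisot family $F$ for $\theta$ such that $\theta_j\in\mathcal L(F)$ for infinitely many $j$.
\end{proposition}

\begin{proof}
We pass to subsequences freely, and may assume that the polynomials $P_j,Q_j$ of $\theta_j$ are coprime. Let $R_j$ be a multiple of $Q_j$ of bounded length. As in Ljunggren's method \cite{Ljunggren}, the integer polynomial $R_j'=R_jP_j/Q_j$ has the same $L^2$-norm as $R_j$, so its length is bounded too.

We may therefore write $R_j=R^{\pi_j}$ and $R_j'=(R')^{\pi_j}$ with fixed polynomials $R,R'$ in several variables, one of which is $z$ and is sent to $z$. We may assume that each exponent vector lies either in almost all or in finitely many of the kernels of the $\pi_j$. The vectors of the first kind form a saturated subgroup contained in almost all the kernels. After dividing by it, $(\pi_j)$ is generic on a lattice $\Z\oplus\Gamma$, where the first summand corresponds to $z$.

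Write $R'/R=G'/G$ in lowest terms. Then $G^{\pi_j}=Q_jC_j$ and $(G')^{\pi_j}=P_jC_j$ with $C_j\in\Z[z^{\pm1}]$. For large $j$, the content of $C_j$ is that of $G$ and also that of $G'$, so it is $1$. By Theorem~\ref{bmz}, $C_j$ is cyclotomic. Hence $M(G^{\pi_j})=\theta_j$, and $M(G)=\theta$ by Theorem~\ref{lawton}.

After multiplying $G$ by a monomial, we may assume that its constant term gives the lowest term of every $G^{\pi_j}$. By genericity, $\pi_j(\gamma)\to+\infty$ for each non-zero $\gamma$ in the support. So $K(G)$ is pointed, and $G^{\pi_j}$ converges to the base $A_0$ locally uniformly in $\D$. It follows that $A_0(1/\theta)=0$, whence $\theta\le M(A_0)\le M(G)=\theta$. Thus $G$ is stable.

Let $F$ be the irreducible factor of $G$ whose base is divisible by $Q_\theta$. The other factors are cyclotomic, so $F^{\pi_j}$ is $Q_j$ times a cyclotomic polynomial. Therefore $\theta_j\in\mathcal L(F)$, $F$ is not reciprocal, and $\dim F\ge1$. By Lemma~\ref{toral}, the base of $F$ is $Q_\theta$ up to a unit.
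\end{proof}

\begin{theorem}\label{criterion}
For $\theta\in S$ and $k\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\theta\in S^{(k)}$.
\item[(b)] $\theta$ has a Pisot family of dimension $k+1$.
\item[(c)] There is an irreducible integer polynomial $\sum_{I\subset\{0,\dots,k\}}A_I(z)\prod_{i\in I}w_i$ without zeros in $\T\times\D^{k+1}$, such that $A_\varnothing=Q_\theta$ and the indicator vectors of the sets $I$ with $A_I\ne0$ span $\R^{k+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{zerofree} shows that (c) implies (b). For the converse, use $k+1$ independent facet forms of a two-level family as coordinates. By Proposition~\ref{sufficient}, (b) implies (a).

Assume (a), and enumerate the non-reciprocal Pisot families $F_1,F_2,\dots$ for $\theta$. Finitely many of the sets $\mathcal L(F_i)$ cover a punctured neighbourhood of $\theta$ in $S$. Otherwise we could choose distinct $\theta_j\to\theta$ with $\theta_j\notin\mathcal L(F_1)\cup\dots\cup\mathcal L(F_j)$, contrary to Proposition~\ref{sequence}. So $\theta\in\mathcal L(F)^{(k)}$ for one such family $F$. Let $\Gamma$ be generated by its support.

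We now argue as in \cite{Smyth}. Let $\mathcal M_s$ be the set of measures of the non-zero images of $F$ in torsion-free quotients $(\Z\oplus\Gamma)/N$ of rank at least $s$. We claim that the limit points of $\mathcal M_s$ lie in $\mathcal M_{s+1}$.

Let subgroups $N_j$ give distinct measures $m_j\to m$. We may assume that each vector lies in almost all or in finitely many $N_j$. The vectors of the first kind form a saturated subgroup $N$ properly contained in almost all $N_j$, so its quotient has rank at least $s+1$. By Theorem~\ref{lawton} there are $\pi_j$ that vanish on $N_j$, vanish on no other vector of norm at most $j$, and satisfy $|M(F^{\pi_j})-m_j|<1/j$. They form a generic sequence on the quotient by $N$. Theorem~\ref{lawton} now gives $m\in\mathcal M_{s+1}$, as claimed.

Since $\mathcal L(F)\subset\mathcal M_1$, the set $\mathcal M_{k+1}$ is not empty, and so $\dim F\ge k$. Statement (b) follows from (ii) and (i).
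\end{proof}

\section{The least element of the third derived set}

Put $\sigma=1+\sqrt2$ and $\rho=1/\sigma=\sqrt2-1$. Throughout this section we suppose, for a contradiction, that $F$ is a two-level Pisot family of dimension $4$ for a number $\theta<\sigma$. We write $Q=Q_\theta$ and $K=K(F)$. The plan is to contract an edge of $F$ so as to reach a smaller Pisot number to which Theorem~\ref{amara} applies.

A three-dimensional two-level cone has three or four edges. Indeed, if it has $n$ edges, then the values of the facet forms on the edges make up a circulant matrix of rank $3$. Its eigenvalues are $n-2$ and $-(1+\zeta)$, where $\zeta^n=1\ne\zeta$, and at most one of them is zero. If $n=4$, then the edges, in cyclic order, satisfy $\beta_1+\beta_3=\beta_2+\beta_4$. In particular, each edge of $F$ has three or four neighbours.

\begin{proposition}\label{width}
Let $\alpha$ be an edge with neighbours $\beta_1,\dots,\beta_n$. There are non-zero $\Delta_i\in\Z[z^{\pm1}]$ such that
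\begin{equation}\label{pointwise}
\frac{2\sqrt2}{n}\sum_{i=1}^n|\Delta_i|\le|Q|^2-|A_\alpha|^2\quad\text{on }\T .
\end{equation}
If $A_{\alpha+\beta_i}\ne0$, then $\Delta_i=QA_{\alpha+\beta_i}-A_\alpha A_{\beta_i}$. In particular, $M(|Q|^2-|A_\alpha|^2)\ge2\sqrt2$.
\end{proposition}

\begin{proof}
Take a facet form $\ell$ with $\ell(\alpha)=1$, and write $F=F_0+w^\alpha F_1$ with $F_0,F_1$ over $\ker\ell\cong\Gamma/\Z\alpha$. Their supports lie in the quotient cone $K'$. By Lemma~\ref{zerofree}, $\psi=F_1/F_0$ satisfies $|\psi|\le1$ on $\T\times\Omega_{K'}$. Its constant term is $A_\alpha/Q$. Write its coefficient at the image of $\beta_i$ as $c_i=\Delta_i/Q^2$.

If $\ell(\beta_i)=0$, then $\Delta_i$ is as stated, and it does not vanish at $1/\theta$. If $\ell(\beta_i)=1$, then $A_{\alpha+\beta_i}=0$ and $\Delta_i=QA_{\beta_i}\ne0$.

Let $m$ be the sum of the three facet forms of $K'$ if $n=3$, and of two opposite ones if $n=4$. It equals $1$ on the edges of $K'$ and is at least $2$ on the other non-zero points of the supports. The Schwarz--Pick lemma for $t\mapsto\psi(z,ut^m)$ gives
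\[
\Bigl|\sum c_iu^{\beta_i}\Bigr|\le1-|A_\alpha/Q|^2
\]
for all $u$ on the torus. For $n=3$ the maximum of the left side is $\sum|c_i|$. For $n=4$ it is the maximum of $|c_1+c_2v|+|c_4+c_3v|$ over $v\in\T$. Choosing $v$ with $\re(\bar c_1c_2v)\ge0$ and $\re(\bar c_4c_3v)\ge0$, we see that this is at least $\sum|c_i|/\sqrt2$. This proves \eqref{pointwise}. The last assertion follows from the inequality of the means and $M(\Delta_i)\ge1$.
\end{proof}

Write $A_\alpha=\pm z^nA$ with $A\in\Z[z]$ and $A(0)>0$, and expand $A/Q=u_0+u_1z+\cdots$. The next statement is obtained from Schur's algorithm, in the manner of \cite{DP}.

\begin{proposition}\label{schur}
For every edge, $u_0=1$ and $u_1\in\{1,2,3\}$. The polynomial $Q+zA$ has at most one zero $1/\theta'$ in $\D$. If this zero exists, then it is positive, and $\theta'<2$ when $u_1\ge2$, while $\theta'<\varphi$ when $u_1=3$.
\end{proposition}

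\begin{proof}
The function $g=\frac AQ\cdot\frac{1-\theta z}{\theta-z}$ is holomorphic and bounded by $1$ on $\overline\D$, and $|g|<1$ almost everywhere on $\T$. Define functions $g_1,g_2$, again bounded by $1$, by
\[
g=\frac{a+zg_1}{1+azg_1},\qquad g_1=\frac{b+zg_2}{1+bzg_2},\qquad a=g(0)=\frac{u_0}\theta,\quad b=g_1(0).
\]
Then Proposition~\ref{width} reads
\[
(\theta^2-u_0^2)(1-b^2)\,M(1-|g_2|^2)\ge2\sqrt2 .
\]
Since $\theta^2<3+2\sqrt2$, we get $u_0=1$. Now $b=u_1/(\theta-\theta^{-1})-1$ and $\theta-\theta^{-1}<2$, so $|b|<1$ gives $0<u_1<4$. Moreover $a>0.414$, and for $0<r<1$
\[
(1-r^2)\,g_2(r)^2\le\|g_2\|_2^2\le1-M(1-|g_2|^2)\le1-\frac{2-\sqrt2}{1-b^2}.
\]

For $0\le\tau<1$, the polynomial $Q+\tau zA$ has exactly one zero in $\D$. It is real and never $0$, hence positive. So $Q+zA$ has at most one zero in $\D$, and it is positive. We have
\[
Q+zA=\frac{Q}{1-\theta z}\,\bigl(1-\theta z+z(\theta-z)g\bigr),
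\]
and the first factor is positive on $[0,1)$. Hence there is no zero in $(0,r]$ provided that $g(r)>(\theta-1/r)/(\theta-r)$. The right side increases with $\theta$.

If $u_1\ge2$, then $b>0$. For $r=1/2$ we obtain successively $g_2(r)\ge-0.744$, $g_1(r)\ge-0.372$ and $g(r)\ge0.228$, whereas $(\sigma-2)/(\sigma-\frac12)<0.217$.

If $u_1=3$, then $b>1/2$. For $r=1/\varphi$ we obtain $g_2(r)\ge-0.597$, $g_1(r)\ge0.13$ and $g(r)\ge0.47$, whereas $(\sigma-\varphi)/(\sigma-1/\varphi)<0.444$.
\end{proof}

\begin{definition}
An edge $\alpha$ is small if $u_1=1$, and large otherwise. Its variable is the monomial $x=\pm z^jw^\alpha$ for which its face polynomial is $Q+xA$ if $\alpha$ is small, and $Q-xzA$ if $\alpha$ is large. The contraction $F^\alpha$ of $\alpha$ is obtained from $F$ by putting $x=-1$.
\end{definition}

Denote the base of $F^\alpha$ by $Q^\alpha$. For a large edge, $Q^\alpha=Q+zA$. For a small edge, $Q^\alpha=Q-A=-z+\cdots$ has no further zero in $\D$, so $F^\alpha$ is cyclotomic.

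Let $\alpha,\beta$ be neighbours, with variables $x,y$ and face polynomial $p(x,y)$. We say that $\alpha$ is \emph{linked} to $\beta$ if
\[
p(-1,y)=Q^\alpha\,(1+ey)\quad\text{with } e=\pm z^j .
\]

In this situation $F$ has a special form. Choose facet forms taking the values $(1,0)$ and $(0,1)$ on $(\alpha,\beta)$, and let $\Lambda$ be their common kernel. Then $F$ has degree one in $x$ and in $y$. Its coefficients are polynomials over $\Lambda$, of degree at most one in each of two variables $w_1,w_2$, which correspond to the edges of the quotient cone. By Lemma~\ref{zerofree}, $F$ vanishes for $x=ey=-1$. Hence
\begin{equation}\label{pencil}
F=(1+x)(1+ey)\bigl(X+Y_1\,t(x)+Y_2\,t(ey)\bigr),\qquad t(x)=\frac{1-x}{2(1+x)},
\end{equation}
where $Y_1$, $Y_2$ and $F_{00}=X+\frac12(Y_1+Y_2)$ are integer polynomials in $z,w_1,w_2$. The bases of $Y_1$ and $Y_2$ are non-zero, because $Q$ divides neither $A_\alpha$ nor $A_\beta$.

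For $z\in\T$ and $w\in\D^2$, the last factor in \eqref{pencil} does not vanish as $t(x)$ and $t(ey)$ range over the right half-plane. So $Y_2/Y_1$ is positive wherever it is finite and non-zero, and therefore does not depend on $w$. Write $Y_i=c_iY$ with coprime $c_1,c_2\in\Z[z^{\pm1}]$. Since $c_1/c_2$ is invariant under $z\mapsto1/z$, and $c_1,c_2$ have no common zero on $\T$, we may multiply them by a unit so that both are non-negative on $\T$. The polynomial $Y$ divides $F^\alpha$, so it is stable, and
\begin{equation}\label{halfplane}
F_{00}=X+\tfrac12(c_1+c_2)Y,\qquad \re(X/Y)\ge0\quad\text{on }\T\times\D^2
\end{equation}
wherever $Y\ne0$. Let $X_0,Y_0$ be the values of $X,Y$ at $w=0$.

\begin{proposition}\label{link}
Suppose that $\alpha$ is linked to $\beta$.
\begin{enumerate}
\item[(a)] If $Y$ is cyclotomic, then $M(2\re(X_0/Y_0))\ge2$.
\item[(b)] The edge $\alpha$ is large and $c_1=1$.
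\item[(c)] $e\ne1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The derivative of $X/Y$ in $w_i$ at $w=0$ equals that of $F_{00}/Y$, so it is $\Delta_i/Y_0^2$ with $\Delta_i\in\Z[z^{\pm1}]$. If $\Delta_i=0$, then $X/Y$ is constant along the $w_i$-axis. By \eqref{pencil}, $p$ would then divide the polynomial of the corresponding three-dimensional face, contrary to (i). So $\Delta_i\ne0$. Carath\'eodory's inequality in the bidisc gives $(|\Delta_1|+|\Delta_2|)/|Y_0|^2\le2\re(X_0/Y_0)$ on $\T$, and (a) follows.

(b) If $\alpha$ is large and $c_1$ is constant, then $c_1=1$, since $Q^\alpha(0)=1$. In all other cases $Y_0=Q^\alpha/c_1$ is a polynomial that vanishes at $0$ and has lowest coefficient $\pm1$. We show that this is impossible.

By \eqref{halfplane}, $Q+\tau Y_0$ has no zero on $\T$ for $\tau\ge0$. So it has exactly one zero in $\D$, which is positive. Letting $\tau\to\infty$, we find that $Y_0=-z+\cdots$ has no other zero in $\D$. Thus $Y$ is cyclotomic, and (a) applies.

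Put $H=Q/Y_0$. Let $c_i^+$ be the real polynomial in $z$ whose real part on $\T$ is $c_i/2$, and define $h$ by
\[
H=z-z^{-1}+c_1^++c_2^++h .
\]
The function $h$ is holomorphic in $\D$, and $\re h=\re(X_0/Y_0)\ge0$ on $\T$ away from the poles. For large $\tau$, the only solution of $H=-\tau$ in $\D$ is close to $0$. Hence each pole $\zeta\in\T$ of $H$ is simple, with the singular part of a positive multiple of $(\zeta+z)/(\zeta-z)$. By the minimum principle, $\re h\ge0$ in $\D$.

The number $\mu=2h(0)$ and the remaining Taylor coefficients of $h$ are integers. Write $h=\frac\mu2\cdot\frac{1+zs}{1-zs}$ with $|s|\le1$. Then $s(0)=h'(0)/\mu$, and (a) gives $\mu M(1-|s|^2)\ge2$. So $\mu\ge2$ and $\|s\|_2^2\le1-2/\mu$. There are four cases.
\begin{itemize}
\item If $\mu=2$, then $h=1$.
\item If $\mu=3$, then $|s(0)|\in\{0,\frac13\}$ and
$|s(\rho)|\le|s(0)|+\rho\sqrt{(\frac13-s(0)^2)/(1-\rho^2)}<0.55$. Hence $h(\rho)>0.94$.
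\item If $\mu=4$, then $|s(\rho)|\le(2-2\rho^2)^{-1/2}<0.78$. Hence $h(\rho)>1$.
\item If $\mu\ge5$, then $h(\rho)\ge\frac\mu2\cdot\frac{1-\rho}{1+\rho}=\frac{\mu\rho}2>1$.
\end{itemize}

Let $\nu_i\ge1$ be the constant term of $c_i$. By the Fej\'er--Riesz theorem, $c_i=1$ if $\nu_i=1$, while $c_i$ is $2$ or $2\pm(z^n+z^{-n})$ if $\nu_i=2$. If $\nu_i\ge3$, then $c_i^+(\rho)\ge3\rho/2$ by Harnack's inequality. Thus either $c_i=1$ and $c_i^+=\frac12$, or $c_i^+(\rho)>0.58$.

Since $\mu+\nu_1+\nu_2$ is even, $\mu=3$ excludes $c_1=c_2=1$. So in every case $c_1^+(\rho)+c_2^+(\rho)+h(\rho)\ge2$, that is, $H(\rho)\ge0$. But $H<0$ on the interval $(0,1/\theta)$, which contains $\rho$.

(c) If $e=1$, then $\beta$ is also linked to $\alpha$. By (b), $c_1=c_2=1$, so $F_{00}=X+Y$ and $X_0=Q-Q^\alpha=-zA$. The polynomial $X$ has integer coefficients. It is stable by Lemma~\ref{zerofree} and Hurwitz's theorem, being the limit of $X+\tau Y$ as $\tau\downarrow0$. Also \eqref{halfplane} holds with $X$ and $Y$ interchanged. The arguments for (a) and (b) therefore apply to the interchanged pair, and they exclude $X_0=-zA$.
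\end{proof}

\begin{proposition}\label{large}
The family $F$ has a large edge.
\end{proposition}

\begin{proof}
Suppose that all edges are small. For neighbours $\alpha,\beta$, formula \eqref{killed} and Proposition~\ref{link}(b) show that $p(-1,y)$ does not depend on $y$, and that $p(x,-1)$ does not depend on $x$. So $p=Q+(x+y+xy)A$. Inequality \eqref{pointwise} becomes
\[
2\sqrt2\,|A|\,|Q-A|\le|Q|^2-|A|^2\le|Q-A|\,\bigl(2|A|+|Q-A|\bigr).
\]
Here $Q-A=-zC$, with $C$ cyclotomic and $C(0)=1$. Thus $A/C$ is an integer power series with constant term $1$, bounded on $\overline\D$ by $1/(2\sqrt2-2)<\sqrt2$. By Parseval's identity $A=C$. Then $Q=(1-z)C$, which is absurd.
\end{proof}

Let $G_\alpha$ be the core of $F^\alpha$, and let $V_\alpha\subset\Gamma\otimes\R$ be the preimage of the span of its support. So $\dim V_\alpha=\dim G_\alpha+1$. For a large edge, $\dim G_\alpha=3$ would give $\theta'\in S^{(2)}$ and $\theta'<2$, by Propositions~\ref{sufficient} and~\ref{schur}. This contradicts Theorem~\ref{gh}. Hence $\dim G_\alpha\le2$, and some neighbour of $\alpha$ lies outside $V_\alpha$. Call a large edge \emph{optimal} if $\dim V_\alpha$ is maximal among the large edges.

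\begin{proposition}\label{pair}
Let $\alpha$ be optimal, and let $\beta\notin V_\alpha$ be a neighbour. Then $\beta$ is optimal, $\alpha\notin V_\beta$, $V_\alpha+\R\beta=V_\beta+\R\alpha$, and
\begin{equation}\label{cardioid}
p(x,y)=Q^\alpha-zA\,(1+x)(1+y).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{killed} and Proposition~\ref{link}(c), $p(-1,y)=Q^\alpha(1+ey)$, where $e\in\{0,\pm z^j\}$ and $e\ne1$. If $\beta$ were small, then $p(x,-1)=Q^\beta$ by \eqref{killed} and Proposition~\ref{link}(b). So $Q^\alpha(1-e)=Q^\beta$ would vanish at $z=0$, which is impossible. Thus $\beta$ is large.

We claim that $V_\alpha+\R\beta\subset V_\beta+\R\alpha$. This is clear if $\dim G_\alpha=0$. Otherwise contract both edges. The result is non-zero, since its base is $Q^\alpha(1-e)$. As $\beta\notin V_\alpha$, the substitution $y=-1$ acts on $G_\alpha$ by a monomial change of variables, so the image of $G_\alpha$ is irreducible and not cyclotomic. The cyclotomic factors of $F^\beta$ become cyclotomic or constant under $x=-1$. Hence the image of $G_\alpha$ divides that of $G_\beta$, which proves the claim.

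Since $\alpha$ is optimal, a comparison of dimensions gives the first three assertions. In particular $p(x,-1)=Q^\beta(1+e'x)$, where $e'\in\{0,\pm z^j\}$, $e'\ne1$, and
\[
Q^\alpha(1-e)=Q^\beta(1-e').
\]

Suppose that $e\ne0$. Then $\alpha$ is linked to $\beta$, with $c_1=1$ and $Y_0=Q^\alpha$. Putting $w=0$, $x=0$, $y=-1$ in \eqref{pencil}, we get
\[
\frac{X_0}{Y_0}=\frac1{1-e'}-\frac12-c_2\,t(-e).
\]
So $Q/Y_0$ has no pole in $\D\setminus\{0\}$. As $Q$ and $Y_0=Q+zA$ have no common zero, $Y_0$ has no zero in $\D$, and $Y$ is cyclotomic. But the displayed formula shows that $2\re(X_0/Y_0)$ equals $0$ or $1$ almost everywhere on $\T$. This contradicts Proposition~\ref{link}(a).

Hence $e=0$, and by symmetry $e'=0$. These two equalities amount to \eqref{cardioid}.
\end{proof}

Fix an optimal edge $\alpha$ and write $Q'=Q^\alpha=Q+zA$. By \eqref{cardioid},
\begin{equation}\label{omit}
Q'-czA\ne0\ \text{ on }\T\quad\text{for all } c\in\mathcal C=\{(1+x)^2:x\in\D\}.
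\end{equation}
In polar coordinates, $\mathcal C$ is the cardioid $0<r<4\cos^2(\phi/2)$, $|\phi|<\pi$.

\begin{proposition}\label{limit}
There is $\theta'\in S^{(1)}$ with $Q'=Q_{\theta'}$. Moreover $\theta'<2$ and $u_1=2$.
\end{proposition}

\begin{proof}
We show first that $Q'$ has a zero $1/\theta'\in\D$ with $\theta'\in S^{(1)}$. If $\dim G_\alpha=2$, this follows from Proposition~\ref{sufficient}.

Let $\dim G_\alpha\le1$. Then some facet $\Phi$ of $K$ containing $\alpha$ has a span that meets $V_\alpha$ only in $\R\alpha$. Let $\beta,\gamma$ be the neighbours of $\alpha$ in $\Phi$. By \eqref{cardioid}, $\alpha+\beta$ is in the support. If $\Phi$ had a fourth edge $\delta$, then the form vanishing on $\gamma$ and $\delta$ would equal $2$ at $\alpha+\beta$. So $\Phi$ has three edges.

By Proposition~\ref{pair}, $\beta$ is optimal and $\gamma\notin V_\beta$. So \eqref{cardioid} holds for all three pairs of edges of $\Phi$. If $v$ is the variable of $\gamma$, this gives
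\[
F_\Phi=Q'-zA(1+x)(1+y)(1+v)-E(z)\,xyv .
\]
For $x=-1$ we obtain $Q'+Eyv$, a face polynomial of $F^\alpha$ to which the core contributes only its base. Hence $E=eQ'$ with $e\in\{0,\pm z^j\}$.

Suppose that $e\ne0$, and write $F_\Phi=q_0+xq_1$. For $y=u\omega$ and $v=u\bar\omega$, with $z,u,\omega\in\T$, we have
\[
0\le|q_0|^2-|q_1|^2=-2\,(u+\bar u+\omega+\bar\omega)\,\re\bigl(\overline{zA}\,Q'\,(\bar u+eu)\bigr).
\]
For $u\ne\pm1$ the first bracket takes both signs as $\omega$ varies, so the real part vanishes identically. Then $|q_0|=|q_1|$ and $F_\Phi$ is toral, contrary to Lemma~\ref{toral}.

Therefore $e=0$. On $\T$, the non-constant function $Q'/(zA)$ omits the set $\{(1+x)^3:x\in\D\}$, which contains $\overline\D\setminus\{0,-1\}$. So $|A|\le|Q'|$ on $\T$, with equality at only finitely many points. Since $Q=Q'-zA$, the polynomial $Q'$ has no zero on $\T$, and by Rouch\'e's theorem it has exactly one in $\D$. Thus $Q'+wA$ is a non-reciprocal Pisot family. By (ii) and Proposition~\ref{sufficient}, $\theta'\in S^{(1)}$ in this case too.

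Next, $\mathcal C$ is connected and contains $1$, so by \eqref{omit} each $Q'-czA$ with $c\in\mathcal C$ has exactly one zero in $\D$. If $Q'(\zeta)=0$ with $\zeta\in\T$, then $A(\zeta)\ne0$, and $Q'/(zA)$ takes arbitrarily small values $c\in\mathcal C$ at points of $\D$ close to $\zeta$. For such $c$ there would be a second zero, close to $1/\theta'$. Hence $Q'$ has no zero on $\T$, and $Q'=Q_{\theta'}$.

Finally, $\theta'\ge\varphi$, so the last two assertions follow from Proposition~\ref{schur}.
\end{proof}

\begin{theorem}\label{main}
The least element of the third derived set of the set of Pisot numbers is $1+\sqrt2$.
\end{theorem}

\begin{proof}
By \eqref{bertin} and Theorem~\ref{criterion}, $\sigma\in S^{(3)}$. Suppose that $\theta\in S^{(3)}$ and $\theta<\sigma$. By Theorem~\ref{criterion} and Proposition~\ref{twolevel}, $\theta$ has a two-level Pisot family of dimension $4$. Let $A$ and $Q'$ be as in Proposition~\ref{limit}.

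Put $x=r/z$ and $y=-rz$ in \eqref{cardioid}. For $0\le r<1$, the resulting polynomial $Q'-A(z+r)(1-rz)$ has no zero on $\T$, and for $r=0$ it equals $Q$. So its limit at $r=1$ has at most one zero in $\D$. Since $u_1=2$, this limit is
\[
Q'-(1-z^2)A=-zC,\qquad C\in\Z[z],\quad C(0)=1 .
\]
Thus $C$ has no zero in $\D$, and all its zeros lie on $\T$.

At a zero $\zeta$ of $C$ we have $Q'(\zeta)=(\bar\zeta-\zeta)\,\zeta A(\zeta)$, and this is not zero. Now $\mathcal C$ contains every non-zero purely imaginary number of modulus less than $2$. So \eqref{omit} forces $\zeta=\pm i$. Hence $C=(1+z^2)^j$ for some $j\ge0$, and
\[
Q'(1)=-2^j,\qquad Q'(-1)=2^j,\qquad A=\frac{Q'+zC}{1-z^2}.
\]

We compare these conditions with Theorem~\ref{amara}. The first and third types listed there have $Q'(1)=-1$. The second has $Q'(1)=-n$ and $Q'(-1)\in\{1,2\}$, and for $n=1$ it coincides with the first. Only the following possibilities remain.
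\[
\begin{array}{|c|c|c|}\hline
Q'&C&A\\\hline
1-2z+z^n-z^{n+1},\ n\text{ odd}&1&(1+z^n)/(1+z)\\
1-z-z^2-z^3&1+z^2&1\\
1-z-2z^2+z^4&1&1-z^2\\\hline
\end{array}
\]
In each case $A(\rho)\le C(\rho)$. Since $Q=(1-z-z^2)A-zC$ and $1-\rho-\rho^2=\rho$, we get
\[
Q(\rho)=\rho\,\bigl(A(\rho)-C(\rho)\bigr)\le0 .
\]
But $Q$ is positive on $[0,1/\theta)$, which contains $\rho$. This contradiction completes the proof.
\end{proof}

\section{Concluding remarks}

\subsection{Pisot numbers in a bounded interval}

The proof of Theorem~\ref{criterion} shows that a punctured neighbourhood in $S$ of any Pisot number is covered by finitely many sets $\mathcal L(F)$. By compactness, all but finitely many Pisot numbers in a bounded interval arise from finitely many Pisot families by substituting powers of $z$ for the other variables.

\subsection{Higher derived sets}

Bertin's examples give $(m+\sqrt{m^2+4})/2\in S^{(2m-1)}$ and $m+1\in S^{(2m)}$ for all $m\ge1$. By \cite{DP}, \cite{GH} and Theorem~\ref{main}, they are the least elements of $S^{(k)}$ for $k=1,2,3$. We have not proved this for any $k\ge4$. Theorem~\ref{criterion} holds for all $k$, but Section~4 depends on the contracted family having $\theta'<2$, which is the range covered by Theorem~\ref{amara}.

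\end{document}
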